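\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Unirationality of moduli of pointed hyperelliptic curves]{Unirationality of $\mathcal{M}_{2,13}$ and of moduli spaces of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\cM_{2,13}$ is unirational. Hence, over $\C$, the space $\cM_{2,n}$ is unirational if and only if $n\le 13$. In any genus $g\geq 2$ we show that the moduli space $\cH_{g,n}$ of pointed hyperelliptic curves is unirational for $n\le 3g+7$ and for $n\le (8-2\sqrt6)g+6$. The range previously known was $n\le 3g+6$.
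\end{abstract}

\maketitle

\section{Introduction}

By the work of Harris and Mumford \cite{HM} and Logan \cite{Lo}, only finitely many of the spaces $\cM_{g,n}$ of positive genus are unirational, and one would like to know which ones. The hyperelliptic loci $\cH_{g,n}\subset\cM_{g,n}$ pose the same question in every genus. Their divisor theory is well developed: Scavia \cite{Sca} found a basis for the rational class group of $\overline{\cH}_{g,n}$, and Edidin and Hu \cite{EH} expressed the Weierstrass and $g^1_2$ divisors in that basis. Their Kodaira dimension is also known. The space $\cH_{g,n}$ is uniruled for $n\le 4g+5$ by Benzo \cite{Be} and Agostini and Barros \cite{AB}. It has Kodaira dimension $4g+3$ for $n=4g+6$ and is of general type for $n\ge 4g+7$, by Schwarz \cite{Sch} and Barros and Mullane \cite{BM}.

Parametrizations are known in a smaller range. Casnati and Fontanari \cite{CF} proved that $\cM_{2,n}=\cH_{2,n}$ is rational for $n\le 12$. Casnati \cite{Cas} proved that $\cH_{g,n}$ is rational for $n\le 2g+8$, and Canning and Larson \cite[Theorem 1.7]{CL} extended this to $n\le 3g+6$. In genus two these results decide the unirationality of every $\cM_{2,n}$ except $\cM_{2,13}$. Here we settle that case, and we go beyond the bound $3g+6$ in every genus.

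\begin{thm}\label{main-1}
Let $k$ be a field of characteristic different from $2$ and let $g\ge2$. Then $\cH_{g,n}$ is unirational over $k$ for $n\le 3g+7$. In particular $\cM_{2,13}$ is unirational over $k$, and over $\C$ the space $\cM_{2,n}$ is unirational if and only if $n\le 13$.
\end{thm}

As the genus grows, the number of additional points grows linearly.

\begin{thm}\label{main-2}
Let $k$ be a field of characteristic different from $2$ and let $g\ge2$. Then $\cH_{g,n}$ is unirational over $k$ for
\[ n\le (8-2\sqrt6)\,g+6 .\]
\end{thm}

Here $8-2\sqrt6=3.101\ldots$. For $g\ge3$ the two theorems do not reach $n=4g+5$, and we leave the remaining cases open (see Remark \ref{rmk.limit}). We also do not decide whether the spaces in the new range are rational.

Canning and Larson use curves of bidegree $(2,g+1)$ on $\Pro^1\times\Pro^1$. These move in a linear system of dimension $3g+5$, which limits the number of points that can be imposed. We produce the curve $y^2=f(x)$ instead from an identity
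\begin{equation}\label{eq.main}
q^2-FGw^2=p^2f
\end{equation}
between polynomials in $x$, in which $F$ is given and the marked points lie over the roots of $F$. The model is the construction of Mestre \cite{Me} and Shioda \cite{Sh} (see also \cite[Section 3]{Su}). That is the case $G=w=p=1$, and it yields only special pointed curves. In Sections \ref{sec.curves} and \ref{sec.construction} we show that, for suitable degrees, \eqref{eq.main} yields the general pointed curve, and that solving it reduces to making $FG$ a square modulo $p$. For fixed $p$ the last condition defines an intersection of quadrics with no visible rational point. The key step, in Section \ref{sec.basechange}, is to let $G$ contain a factor of $p$. This gives points and linear spaces on the intersection of quadrics after a base change, and the new base is a smaller instance of the same problem.

{\bf Conventions and notation.} The ground field $k$ has characteristic different from $2$, all other fields contain $k$, and $g\ge2$. We write $P_d$ for the space of polynomials in $x$ of degree at most $d$, and $A_d$ for the space of monic polynomials of degree $d$. Both are regarded as affine spaces. An integral variety over a field $K$ is \emph{$K$-unirational} if its function field embeds over $K$ in some $K(t_1,\dots,t_m)$. For a moduli stack the term refers to the coarse space.

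\section{Divisors on pointed hyperelliptic curves}\label{sec.curves}

\subsection{The space of equations}
Let $V_{g,n}$ be the variety of tuples $(f;(x_1,y_1),\dots,(x_n,y_n))$ such that $f$ is separable of degree $2g+2$, the $x_i$ are distinct, and $y_i^2=f(x_i)\neq0$. It is open in the $n$-th fiber power of the family of smooth curves $y^2=f(x)$, so it is smooth and geometrically integral. The image of the morphism $V_{g,n}\to\cH_{g,n}$ is the complement of the pullbacks of the Weierstrass divisor and the $g^1_2$ divisor. This morphism is therefore dominant, and it suffices to prove that $V_{g,n}$ is $k$-unirational.

For the rest of this section we work over $\bar k$ and fix a separable $f$ of degree $2g+2$. Let $C$ be the smooth projective curve $y^2=f(x)$, and let $D_\infty=\infty_++\infty_-$ be the polar divisor of $x$. Then
\[ H^0(C,\cO(dD_\infty))=\{\,q-py \;:\; q\in P_d,\ p\in P_{d-g-1}\,\}. \]
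If the zero divisor $\sum m_aR_a$ of a section $q-py$ is disjoint from $D_\infty$, then the norm $q^2-p^2f$ is a nonzero constant times $\prod (x-x(R_a))^{m_a}$.

We call a tuple of points of $C$ \emph{good} if the values of $x$ at these points are finite, are pairwise distinct, and are not roots of $f$. Thus the fiber of $V_{g,n}$ over $f$ is the set of good $n$-tuples.

\subsection{Completing the marked points to the divisor of a section}
Fix integers $s$ and $t$ with $1\le s\le g$ and $t\ge0$, and put
\begin{equation}\label{eq.degrees}
N=4g+6-s,\qquad d=2g+3+t,\qquad \ell=d-g-1=g+2+t .
\end{equation}
Then $N+s+2t=2d$. Let $Z\subset C^{N+s+t}$ be the closed set of tuples $(R_1,\dots,R_N;E_1,\dots,E_s;W_1,\dots,W_t)$ such that
\begin{equation}\label{eq.lineq}
\sum_i R_i+\sum_a E_a+2\sum_b W_b\sim dD_\infty .
\end{equation}
The left side of \eqref{eq.lineq} is the zero divisor of a section $q-py$, unique up to a scalar. Let $Z^\circ\subset Z$ be the set of good tuples for which $\deg p=\ell$.

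\begin{lem}\label{lem.bad}
$\dim(Z\setminus Z^\circ)<N+s+t-g$.
\end{lem}
\begin{proof}
The tuples which are not good lie on finitely many divisors of $C^{N+s+t}$, each of which involves at most two of the factors. Fix one of these divisors, and choose $N-2$ of the points $R_i$ which it does not involve. The other $s+t+2$ points vary in a set of dimension at most $s+t+1$. When they are fixed, the sum of the $N-2$ chosen points lies in a complete linear system of degree $N-2\ge 2g-1$, and this has dimension $N-2-g$. The total is at most $N+s+t-g-1$.

Now consider good tuples with $\deg p<\ell$, and fix the points $E_a$ and $W_b$. The section $q-py$ lies in $H^0(C,\cO(dD_\infty-\sum E_a-2\sum W_b))$. This line bundle has degree $N\ge 2g+1$, so its sections separate $\infty_+$ and $\infty_-$. The difference of the values of $(q-py)/x^d$ at these two points is a nonzero multiple of the coefficient of $x^\ell$ in $p$. Hence $\deg p<\ell$ defines a hyperplane in a linear system of dimension $N-g$. The total is again at most $N+s+t-g-1$.
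\end{proof}

We will use two choices of $s$, $t$ and the marked points.
\begin{itemize}
\item \emph{Case I.} $s=g$ and $t=1$. The marked points are $R_1,\dots,R_N,W_1$, and $n=N+1=3g+7$.
\item \emph{Case II.} $s+t=g$. The marked points are $R_1,\dots,R_N$, and $n=N=3g+6+t$.
\end{itemize}

\begin{prop}\label{prop.complete}
In both cases, the image of the projection $Z^\circ\to C^n$ to the marked points contains a dense open set.
\end{prop}
\begin{proof}
In both cases $N+s+t-g=n$. By Lemma \ref{lem.bad} it is enough to show that $Z\to C^n$ is surjective. In Case I this holds because every line bundle of degree $g$ has a nonzero section. In Case II consider the proper map
\[ C^{s}\times C^t\longrightarrow\Pic^{s+2t}(C),\qquad (E,W)\longmapsto\sum E_a+2\sum W_b .\]
Its codifferential sends a regular form $\omega$ to $(\omega(E_a),2\omega(W_b))_{a,b}$. This is an isomorphism when the $s+t=g$ points are general, since $2\ne0$ in $k$. So the map is surjective, and therefore so is $Z\to C^n$.
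\end{proof}

\section{Pointed curves from square roots modulo a polynomial}\label{sec.construction}

\subsection{The varieties $T_F(\ell,s)$}
In this subsection $K$ is a field, $F\in K[x]$ is any nonzero polynomial, and $\ell,s\ge1$ are any integers. Let $T_F(\ell,s)$ be the $K$-scheme of triples $(p,G,z)\in A_\ell\times P_s\times P_{\ell-1}$ such that
\begin{equation}\label{eq.T}
\gcd(p,FG)=1,\qquad z^2\equiv FG \pmod p .
\end{equation}
We write $T_p$ for its fiber over a point $p$ of $A_\ell$.

\begin{lem}\label{lem.irr}
The projection $T_F(\ell,s)\to A_\ell\times P_s$ is \'etale and dominant. If $p$ is separable and prime to $F$, then $T_p$ is geometrically integral of dimension $s+1$. The scheme $T_F(\ell,s)$ is geometrically integral.
\end{lem}
\begin{proof}
The congruence in \eqref{eq.T} is a system of $\ell$ equations. Its derivative with respect to $z$ is multiplication by the unit $2z$ modulo $p$. So the projection is \'etale.

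Suppose $p=\prod(x-b_j)$ over an algebraically closed field, with the $b_j$ distinct and $F(b_j)\ne0$. In the coordinates $z_j=z(b_j)$, the fiber $T_p$ is the cover
\[ z_j^2=F(b_j)G(b_j),\qquad j=1,\dots,\ell, \]
of the complement of the hyperplanes $G(b_j)=0$ in $P_s$. These hyperplanes are distinct because $s\ge1$. Hence no product of a nonempty set of the linear forms $F(b_j)G(b_j)$ is a square, and the cover is irreducible by Kummer theory.

This applies to the generic point $p$ of $A_\ell$. By \'etaleness, $T_F(\ell,s)$ is smooth and each of its geometric components dominates $A_\ell\times P_s$. So there is exactly one such component.
\end{proof}

\subsection{The construction}
Return to the integers \eqref{eq.degrees}, in Case I or Case II. Let $U\subset\Aff^N$ be the open set of tuples $(x_1,\dots,x_N)$ with distinct entries, and put $F=\prod_i(x-x_i)$. The conditions \eqref{eq.T} define a $k$-scheme
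\[ \cT\subset U\times A_\ell\times P_s\times P_{\ell-1}. \]
As above it is \'etale over $U\times A_\ell\times P_s$. Its generic fiber over $U$ is $T_F(\ell,s)$ over the field $K=k(x_1,\dots,x_N)$. Hence $\cT$ is geometrically integral, and it has the same function field as $T_F(\ell,s)$.

At a point of $\cT$ there is a unique class $\rho$ modulo $p^2$ with
\[ \rho\equiv z \pmod p,\qquad \rho^2\equiv FG\pmod{p^2}, \]
namely $\rho=(z^2+FG)/(2z)$. Consider the congruence
\begin{equation}\label{eq.pade}
q\equiv\rho w\pmod{p^2},\qquad q\in P_d,\quad w\in A_t .
\end{equation}
It is an inhomogeneous system of $2\ell$ linear equations in $d+1+t=2\ell$ unknowns. Let $\cT'\subset\cT$ be the open set where its determinant is nonzero. On $\cT'$ the solution $(q,w)$ is a regular function. Since $q^2-FGw^2$ is divisible by $p^2$ and has degree at most $2d$, we obtain a polynomial
\[ f=\frac{q^2-FGw^2}{p^2}\in P_{2d-2\ell}=P_{2g+2}. \]

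In Case I we have $t=1$. We then define $x_{N+1}$ by $w=x-x_{N+1}$, and restrict to the open set $p(x_{N+1})\ne0$. In both cases $x_1,\dots,x_n$ are roots of $Fw$ and are not roots of $p$, so
\[ y_i=\frac{q(x_i)}{p(x_i)}\qquad\text{satisfies}\qquad y_i^2=f(x_i). \]
Let $\cT^\circ$ be the open set on which $(f;(x_i,y_i)_i)$ lies in $V_{g,n}$. We have constructed a $k$-morphism
\[ \Phi\colon\cT^\circ\longrightarrow V_{g,n}. \]

\begin{prop}\label{prop.dominant}
In both cases $\cT^\circ$ is nonempty and $\Phi$ is dominant. Consequently $\cH_{g,n}$ is $k$-unirational if $T_F(\ell,s)$ is unirational over $K=k(x_1,\dots,x_N)$.
\end{prop}
\begin{proof}
Work over $\bar k$. Fix a separable $f$ of degree $2g+2$ and a tuple $(R;E;W)\in Z^\circ$ on the curve $y^2=f(x)$. By Proposition \ref{prop.complete}, it suffices to show that $f$, together with the marked points of this tuple, is in the image of $\Phi$.

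Let $q-py$ be the section whose zero divisor is the left side of \eqref{eq.lineq}, scaled so that $p\in A_\ell$. Put $F=\prod(x-x(R_i))$ and $w=\prod(x-x(W_b))$. Taking the norm gives
\[ q^2-p^2f=FGw^2, \]
where $G$ has degree $s$ and has the roots $x(E_a)$.

Let $a$ be a root of $FGw$. Since the tuple is good, $f(a)\ne0$ and exactly one of the two points of $C$ over $a$ belongs to the tuple. If $p(a)=0$, then $q(a)=0$, and $q-py$ vanishes at both points. This is impossible. So $p(a)\ne0$, and $q(a)^2=p(a)^2f(a)\ne0$. Thus $p$ is prime to $FGw$ and $q$ is prime to $w$.

Let $z\in P_{\ell-1}$ represent $q/w$ modulo $p$. Then $((x(R_i))_i,p,G,z)$ is a point of $\cT$. By uniqueness, $\rho\equiv q/w$ modulo $p^2$ at this point, so $(q,w)$ solves \eqref{eq.pade}.

To see that the point lies in $\cT'$, let $(q_1,w_1)$ solve the homogeneous system. This means that $q_1\in P_d$, $\deg w_1<t$ and $q_1\equiv\rho w_1$ modulo $p^2$. Then $qw_1-q_1w$ is divisible by $p^2$ and has degree at most $d+t=2\ell-1$, so it is zero. As $q$ is prime to $w$, it follows that $w$ divides $w_1$. Hence $w_1=0$ and $q_1=0$.

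The construction therefore returns our $q$, $w$ and $f$. It also returns the marked points, because $q-py$ vanishes at each of them. This proves the first assertion. The second follows because $\cT$ is integral and $K$ is purely transcendental over $k$.
\end{proof}

\begin{rmk}
The pair $(p,z)$ describes an effective divisor of degree $\ell$ on the auxiliary curve $y^2=FG$, and $(p^2,\rho)$ describes twice that divisor. Passing from $p^2$ to $f$ is a form of the reduction step in Cantor's algorithm \cite{Can} for the Jacobian of the auxiliary curve.
\end{rmk}

\section{Methods of parametrizing $T_F(\ell,s)$}\label{sec.methods}
In this section $K$ is any field, $F\in K[x]$ is any nonzero polynomial, and $\ell,s\ge1$. Put
\[ r=\ell-s-1 .\]

\subsection{The linear case}
\begin{lem}\label{lem.linear}
If $r\le0$, then $T_F(\ell,s)$ is rational over $K$.
\end{lem}
\begin{proof}
Choose $(p,z)$ in the open subset of $A_\ell\times P_{\ell-1}$ where $p$ is prime to $Fz$. Let $G_0\in P_{\ell-1}\subset P_s$ represent $z^2/F$ modulo $p$. The solutions of \eqref{eq.T} are $G=G_0+ph$, where $h$ is any polynomial of degree at most $s-\ell$.
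\end{proof}

\subsection{The fibers as intersections of quadrics}\label{sec.quadrics}
From now on $r\ge1$. Let $L\supset K$ be a field and let $p\in A_\ell(L)$ be separable and prime to $F$. The algebra $B=L[x]/(p)$ contains $P_s$ as a subspace of codimension $r$. Define a symmetric bilinear map and its quadratic map by
\[ \beta\colon B\times B\to B/P_s,\qquad \beta(z,z')=zz'/F,\qquad Q(z)=\beta(z,z). \]
Let $X\subset B$ be the cone $Q=0$. Then $T_p$ is the open set of units in $X$.

The map $X\to P_s$, $z\mapsto z^2/F$, has finite fibers because $p$ is separable. It sends $X\setminus T_p$ into a hypersurface, so $\dim(X\setminus T_p)\le s$. On the other hand, every component of $X$ has dimension at least $\ell-r=s+1$. Hence $T_p$ is dense in $X$, and $X$ is geometrically irreducible by Lemma \ref{lem.irr}.

Let $b_1,\dots,b_\ell$ be the roots of $p$, and let $p'$ be its derivative. By Lagrange interpolation, $\sum_j b_j^i/p'(b_j)=0$ for $0\le i\le\ell-2$. It follows that the linear forms on $B/P_s$ are $G\mapsto\sum_j c(b_j)G(b_j)/p'(b_j)$ with $c\in P_{r-1}$. So $X$ is cut out by the diagonal quadratic forms
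\begin{equation}\label{eq.diagonal}
Q_c(z)=\sum_{j=1}^\ell\frac{c(b_j)}{F(b_j)\,p'(b_j)}\,z(b_j)^2,\qquad c\in P_{r-1}.
\end{equation}
The form $Q_c$ is defined over any extension of $L$ containing the coefficients of $c$. We write $\beta_c$ for the symmetric bilinear form with $\beta_c(z,z)=Q_c(z)$.

\subsection{A base change which produces points}\label{sec.basechange}
Write $\ell=\ell_1+s_1$ with $\ell_1,s_1\ge1$. Let $L$ be the function field of $T_F(\ell_1,s_1)$ and let $(p_1,e,\zeta)$ be its generic point, so that
\[ \zeta^2\equiv Fe\pmod{p_1}. \]
By Lemma \ref{lem.irr}, $(p_1,e)$ is the generic point of $A_{\ell_1}\times P_{s_1}$. In particular $\deg e=s_1$. Let $p$ be the monic scalar multiple of $p_1e$. Multiplication $A_{\ell_1}\times A_{s_1}\to A_\ell$ is dominant, so the coefficients of $p$ are algebraically independent over $K$. Thus $p$ is separable and prime to $F$, and $T_p$ is the base change to $L$ of the generic fiber of $T_F(\ell,s)\to A_\ell$.

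\begin{lem}\label{lem.transitive}
If $T_F(\ell_1,s_1)$ is $K$-unirational and $T_p$ is $L$-unirational, then $T_F(\ell,s)$ is $K$-unirational.
\end{lem}
\begin{proof}
The function field of $T_F(\ell,s)$ embeds in $L(T_p)$. This embeds in some $L(t_1,\dots,t_m)$, and $L$ embeds in a rational function field over $K$.
\end{proof}

For $h\in L[x]$, define $z_h\in B=L[x]/(p_1)\times L[x]/(e)$ by
\[ z_h\equiv\zeta h\pmod{p_1},\qquad z_h\equiv0\pmod e .\]
Checking modulo $p_1$ and modulo $e$ separately, we find that
\begin{equation}\label{eq.key}
z_{h_1}z_{h_2}/F\equiv e\,h_1h_2\pmod p .
\end{equation}
The polynomial $F$, whose degree is large in our applications, does not appear on the right side. This is the purpose of the base change.

\subsection{The case of two quadrics}
\begin{prop}\label{prop.two}
If $s\ge2$, then $T_F(s+3,s)$ is $K$-unirational.
\end{prop}
\begin{proof}
Here $r=2$. Apply Section \ref{sec.basechange} with $(\ell_1,s_1)=(3,s)$. Since $3\le s+1$, the variety $T_F(3,s)$ is rational by Lemma \ref{lem.linear}. By Lemma \ref{lem.transitive} it remains to prove that $X$ is $L$-unirational.

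Let $\xi$ be the element $z_h$ with $h=1$. It is nonzero, and $\xi^2/F=e\in P_s$ by \eqref{eq.key}, so $\xi\in X(L)$. By \eqref{eq.diagonal}, $X$ is the cone over the smooth intersection of the two quadrics $Q_1=Q_x=0$ in $\Pro^{s+2}$. Such an intersection is known to be unirational as soon as it has a rational point (see \cite[Section 2]{CSS}). We give the argument in the present case.

Let $B_2\subset B$ be the subspace of elements divisible by $p_1$. It has dimension $s\ge2$, it does not contain $\xi$, and it is orthogonal to $\xi$ for every $Q_c$. Let $\eta$ be the generic point of $B_2$, and put
\[ L'=L(\eta),\qquad \tau=Q_x(\eta)/Q_1(\eta)\in L'. \]
The forms $Q_1$ and $Q_x$ are linearly independent on $B_2$, so $\tau$ is transcendental over $L$. By \eqref{eq.diagonal} the form $Q_{x-\tau}=Q_x-\tau Q_1$ is nondegenerate. Let $\xi^\perp$ be the orthogonal of $\xi$ for this form, and let
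\[ Y=\{\,v\in\xi^\perp : Q_{x-\tau}(v)=0\,\}. \]
The form induced on $\xi^\perp/\langle\xi\rangle$ is nondegenerate of rank $s+1\ge3$, and $\eta$ gives a nonzero isotropic vector. Hence $Y$ is rational over $L'$ and spans $\xi^\perp$.

The element $\xi$ is nonzero at the three roots of $p_1$. So the linear forms $\beta_1(\xi,\cdot)$ and $\beta_x(\xi,\cdot)$ are independent, and $\beta_1(\xi,\cdot)$ does not vanish identically on $Y$. For $v\in Y$ with $\beta_1(\xi,v)\ne0$, put
\[ \psi(v)=v-\frac{Q_1(v)}{2\beta_1(\xi,v)}\,\xi . \]
Both $Q_1$ and $Q_{x-\tau}$ vanish at $\psi(v)$, so $\psi(v)\in X$.

Since $L'(Y)$ is purely transcendental over $L$, it remains to see that the image of $\psi$ is dense in the $L$-variety $X$. The cone $X$ spans $B$, because it contains units and is stable under changing the signs of the coordinates $z(b_j)$. So the rational function $\theta=\beta_x(\xi,\cdot)/\beta_1(\xi,\cdot)$ is nonconstant on $X$. Every point $z$ of $X_{L'}$ with $\beta_1(\xi,z)\ne0$ and $\theta(z)=\tau$ lies in $Y$ and satisfies $\psi(z)=z$. Because $\tau$ is transcendental over $L$, these points form a base change of the generic fiber of $\theta$. Their image in $X$ is therefore dense.
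\end{proof}

\subsection{A recursion for any number of quadrics}
The last step of the next proof is the classical projection of an intersection of quadrics from a linear subspace. The subspace is supplied by \eqref{eq.key}.

\begin{prop}\label{prop.recursion}
Suppose that $r\ge1$ and $s\ge2r-1$. If $T_F(3r-1,\,s-2r+2)$ is $K$-unirational, then so is $T_F(\ell,s)$.
\end{prop}
\begin{proof}
Apply Section \ref{sec.basechange} with $\ell_1=3r-1$ and $s_1=s-2r+2$. These are positive and their sum is $s+r+1=\ell$. By Lemma \ref{lem.transitive} it suffices to show that $X$ is rational over $L$. Put
\[ \Lambda=\{\,z_h : h\in P_{r-1}\,\}\subset B . \]
For $h_1,h_2\in P_{r-1}$ the polynomial $eh_1h_2$ has degree at most $s_1+2r-2=s$. By \eqref{eq.key}, $\beta$ vanishes on $\Lambda\times\Lambda$.

Let $v_0=z_{x^{2r-1}}$. By \eqref{eq.key} again, $\beta(z_{x^i},v_0)$ is the class of $e\,x^{2r-1+i}$. For $i=0,\dots,r-1$ these polynomials have the degrees $s+1,\dots,\ell-1$, so their classes form a basis of $B/P_s$. Thus $\dim\Lambda=r$, and the open set
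\[ B^\circ=\{\,v\in B : \beta(\cdot,v)\colon\Lambda\to B/P_s\text{ is an isomorphism}\,\} \]
contains $v_0$. It is stable under translation by $\Lambda$.

Choose a complement $\Lambda'$ to $\Lambda$ in $B$. For $\lambda\in\Lambda$ and $v\in\Lambda'$ we have
\[ Q(\lambda+v)=2\beta(\lambda,v)+Q(v). \]
Hence $X\cap B^\circ$ is the graph of a morphism from the nonempty open set $\Lambda'\cap B^\circ\subset\Lambda'$ to $\Lambda$. Since $X$ is irreducible, it is rational over $L$.
\end{proof}

\section{Proofs of the theorems}
The maps $\cH_{g,n}\to\cH_{g,n-1}$ which forget a point are dominant, so in each theorem it is enough to treat the largest $n$.

\subsection{Proof of Theorem \ref{main-1}}
Use Case I. Then $n=3g+7$, $s=g\ge2$ and $\ell=g+3$. By Proposition \ref{prop.two}, $T_F(g+3,g)$ is unirational over $k(x_1,\dots,x_N)$. By Proposition \ref{prop.dominant}, $\cH_{g,3g+7}$ is $k$-unirational.

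Every curve of genus two is hyperelliptic, so $\cM_{2,n}$ is $k$-unirational for $n\le13$. Over $\C$, \cite[Theorem 1.1]{BM} states that $\cH_{g,n}$ has Kodaira dimension $n-3$ for $n=4g+6$ and $2g-1+n$ for $n>4g+6$. Taking $g=2$ shows that $\cM_{2,n}$ is not unirational for $n\ge14$. \qed

\subsection{Proof of Theorem \ref{main-2}}
We first iterate Proposition \ref{prop.recursion}. Put $\sigma=2+\sqrt6$. Then
\begin{equation}\label{eq.sigma}
0<5-\sigma<1,\qquad \sigma(5-\sigma)=\sigma-2=\sqrt6 .
\end{equation}

\begin{prop}\label{prop.range}
Let $K$ be a field, let $F\in K[x]$ be nonzero, and let $\ell,s\ge1$. If $s\ge\sigma(\ell-s-2)$, then $T_F(\ell,s)$ is $K$-unirational.
\end{prop}
\begin{proof}
We argue by induction on $r=\ell-s-1$. The hypothesis reads $s\ge\sigma(r-1)$. If $r\le0$, use Lemma \ref{lem.linear}. If $r=1$, Proposition \ref{prop.recursion} reduces us to $T_F(2,s)$, which is rational by the same lemma.

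Suppose $r\ge2$, and put $\ell_1=3r-1$, $s_1=s-2r+2$ and $r_1=\ell_1-s_1-1$. Then
\[ s_1\ge(\sigma-2)(r-1)>1,\qquad r_1-1=5(r-1)-s\le(5-\sigma)(r-1). \]
By \eqref{eq.sigma} we get $r_1<r$ and
\[ \sigma(r_1-1)\le(\sigma-2)(r-1)\le s_1 .\]
So $T_F(\ell_1,s_1)$ is $K$-unirational by induction, and Proposition \ref{prop.recursion} applies.
\end{proof}

Now use Case II with $t=\lfloor(5-2\sqrt6)g\rfloor$ and $s=g-t\ge1$. Then
\[ n=3g+6+t=\lfloor(8-2\sqrt6)g\rfloor+6,\qquad \ell-s-2=2t .\]
Since $(5-2\sqrt6)(5+2\sqrt6)=1$, we have $g\ge(5+2\sqrt6)t=(1+2\sigma)t$. This says that $s\ge\sigma(\ell-s-2)$. Propositions \ref{prop.range} and \ref{prop.dominant} now show that $\cH_{g,n}$ is $k$-unirational. \qed

\begin{rmk}\label{rmk.limit}
In Case II the general fiber $T_p$ is an open subset of the cone over a smooth intersection of $2t+1$ quadrics in $\Pro^{g+t+1}$. The canonical bundle of this intersection is $\cO(3t-g)$, so over $\C$ it is not unirational when $3t\ge g$. An argument which parametrizes these fibers therefore cannot reach $n\ge 10g/3+6$. To decide whether $\cH_{g,n}$ is unirational in the whole uniruled range $n\le4g+5$ will require a different idea.
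\end{rmk}

\begin{thebibliography}{CSS87}

\bibitem[AB21]{AB}
D.~Agostini and I.~Barros, \emph{Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$}, Forum Math. Sigma \textbf{9} (2021); arXiv:2008.12826.

\bibitem[BM21]{BM}
I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, with an appendix by I.~Schwarz, arXiv:2106.13774.

\bibitem[Ben14]{Be}
L.~Benzo, \emph{Uniruledness of some moduli spaces of stable pointed curves}, J. Pure Appl. Algebra \textbf{218} (2014); arXiv:1206.1424.

\bibitem[CL22]{CL}
S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

\bibitem[Can87]{Can}
D.~G. Cantor, \emph{Computing in the Jacobian of a hyperelliptic curve}, Math. Comp. \textbf{48} (1987), 95--101.

\bibitem[Cas12]{Cas}
G.~Casnati, \emph{On the rationality of moduli spaces of pointed hyperelliptic curves}, Rocky Mountain J. Math. \textbf{42} (2012), 491--498.

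\bibitem[CF07]{CF}
G.~Casnati and C.~Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. Lond. Math. Soc. (2) \textbf{75} (2007), 582--596.

\bibitem[CSS87]{CSS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces.~I}, J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[EH21]{EH}
D.~Edidin and Z.~Hu, \emph{Chow classes of divisors on stacks of pointed hyperelliptic curves}, arXiv preprint, 2021.

\bibitem[HM82]{HM}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[Log03]{Lo}
A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

\bibitem[Mes91]{Me}
J.-F. Mestre, \emph{Courbes elliptiques de rang $\ge 11$ sur $\mathbf{Q}(t)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{313} (1991), 139--142.

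\bibitem[Sca18]{Sca}
F.~Scavia, \emph{Rational Picard group of moduli of pointed hyperelliptic curves}, arXiv:1806.05345.

\bibitem[Sch20]{Sch}
I.~Schwarz, \emph{On the Kodaira dimension of the moduli space of hyperelliptic curves with marked points}, arXiv:2002.03417.

\bibitem[Shi98]{Sh}
T.~Shioda, \emph{Constructing curves with high rank via symmetry}, Amer. J. Math. \textbf{120} (1998), 551--566.

\bibitem[Sur21]{Su}
A.~Suresh, \emph{Constructing curves of high rank via composite polynomials}, arXiv:2102.02113.

\end{thebibliography}

\end{document}
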